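\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\hb}{\mathcal{H}_\beta}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Representing systems of Cauchy kernels]{Representing systems of Cauchy kernels: \\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baranov and Batenev proved that the Cauchy kernels at the points $r_ke^{2\pi ij/n_k}$ form a representing system in $H^p$, $1<p<\infty$, whenever $r_k\to1$ and $\inf_k n_k(1-r_k)>0$. We give a short proof which uses only a partial fraction expansion, the mean value property and the density of polynomials. It also covers $p=1$ and yields their existence theorem for weighted Hardy spaces.
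\end{abstract}

\maketitle

\section{Introduction and main results}

A sequence $\{x_n\}$ in a Banach space $X$ is called a {\it representing system} if each vector of $X$ is the sum of at least one norm convergent series $\sum_n c_nx_n$. A vector may have many such expansions, so this is weaker than being a Schauder basis. It is stronger than completeness, since all partial sums of a single series, taken in the given order, have to approach the vector.

\subsection{Classical Hardy spaces}
Let $H^p$ be the Hardy space in the unit disk $\D$ and let
$$
k_\lambda(z)=\frac1{1-\bar\lambda z},\qquad \lambda\in\D,
$$
be the Cauchy kernel. Fricain, Khoi and Lef\`evre \cite{fkl} asked whether a system $\mathcal K(\Lambda)=\{k_\lambda\}_{\lambda\in\Lambda}$ can be representing for $H^2$. Speransky and Terekhin \cite{st1,st2} found such systems among the sequences
\begin{equation}\label{grid}
\Lambda=\big\{\lambda_{k,j}=r_ke^{2\pi ij/n_k}:\ k\ge1,\ 0\le j<n_k\big\},\qquad n_k\in\N,\quad r_k\to1-.
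\end{equation}
These sequences are ordered lexicographically, and we call the points with a fixed $k$ the $k$-th {\it layer}. Baranov and Batenev \cite[Theorem 1.1]{bb} then proved the following theorem for $1<p<\infty$.

\begin{theorem}\label{main}
Let $M>0$, and suppose that the sequence \eqref{grid} satisfies $n_k(1-r_k)\ge M$ for all $k$. Then $\mathcal K(\Lambda)$ is representing in every space $H^p$ with $1\le p<\infty$.
\end{theorem}

There are two proofs in \cite{bb}. One discretizes the Cauchy integral and needs $M>\pi$. The other allows any $M>0$ and combines Terekhin's theory of Banach frames \cite{ter}, the description of $(H^p)^*$ and the Carleson embedding theorem. Batenev \cite{bat} has since characterized the sets which give frames of this kind. Haak \cite[Section 3.3]{haak} obtained unconditional expansions for all sets that are nontangentially dense almost everywhere. He uses the closed range theorem, duality, the nontangential maximal function and a sampling theorem of Thomas \cite{th}. For $n_k=k$ and $r_k=1-1/k$ he also gives a shorter duality argument \cite[Section 3.1]{haak}. All these proofs depend on the M.~Riesz projection theorem, directly or through duality, and so they exclude $p=1$.

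The aim of this note is to prove Theorem \ref{main} for every $M>0$ without any of these tools. The case $p=1$ requires no extra work. It answers the $H^1$ part of \cite[Question 3]{bb}, and we are not aware of an earlier answer.

The idea is as follows. Consider a layer of $n$ points of modulus $r$, and put $q=r^n\le e^{-M}$. If $g$ is a polynomial of degree less than $n$, then $(1-q^2)g/(1-qz^n)$ is a combination of the kernels of this layer. On the unit circle it differs from $g$ by exactly $q|g|$ in modulus. Thus one layer reduces the uniform error by a fixed factor, however small $M$ is. Sums over a part of a layer are controlled by the inequality $\re k_\lambda>0$. To expand an unbounded function $f$, we let the series follow a sequence of polynomials which tends to $f$ in uniformly small steps.

Several ingredients are borrowed. Correcting the error layer by layer is the scheme of \cite[Section 2]{bb}; an iteration of this type, with a damping factor, was used earlier by Filippov and Oswald \cite{fo}. The discrete Fourier transform on a layer appears in \cite{st1}. The estimate of $v$ in Lemma \ref{layer} is the classical argument for the conjugate of a bounded function \cite[Chapter VII, \S2]{zyg}. Cutting a function into many small portions is used in \cite[Sections 4 and 5]{bb} and \cite[Proposition 2.1]{bat}. There the portions are carried by additional, nearly repeated points, while here they are carried by later layers of the given sequence.

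\subsection{Weighted Hardy spaces}
Let $\beta_s>0$, $s\ge0$, and assume that
\begin{equation}\label{beta}
\limsup_{s\to\infty}\beta_s^{-1/s}\le1.
\end{equation}
Denote by $\hb$ the Hilbert space of functions $f=\sum_s a_sz^s$ with $\|f\|_\beta^2=\sum_s|a_s|^2\beta_s<\infty$. Its reproducing kernels are $K^\beta_\lambda(z)=\sum_s\bar\lambda^sz^s/\beta_s$, $\lambda\in\D$. The second result of Baranov and Batenev \cite[Theorem 1.2]{bb} is the existence of representing systems of reproducing kernels in weighted Hardy spaces; see \cite[Section 2]{bat} for a more general existence theorem. Our argument gives this result in a few additional lines.

\begin{theorem}\label{weighted}
Let $\Lambda$ be as in Theorem \ref{main} and let $0<t<1$. Then $\{K^\beta_{t\lambda}\}_{\lambda\in\Lambda}$ is representing in $\hb$ for every weight satisfying \eqref{beta}.
\end{theorem}

Unlike the points constructed in \cite{bb}, the points $t\lambda$ stay away from the boundary.

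\section{Short proof of Theorem \ref{main}}\label{proof}

We write $\|\cdot\|_p$ for the norm of $L^p(\T,m)$, where $m$ is normalized Lebesgue measure on the unit circle $\T$, and $A(\D)$ for the disk algebra. We begin with two facts about a single layer.

\begin{lemma}\label{layer}
Let $0<r<1$, $n\in\N$, $q=r^n$ and $\lambda_j=re^{2\pi ij/n}$. For every polynomial $g$ of degree less than $n$,
\begin{equation}\label{pf}
\frac1n\sum_{j=0}^{n-1}g(1/\bar\lambda_j)\,k_{\lambda_j}(z)=\frac{g(z)}{1-qz^n}.
\end{equation}
For all complex numbers $a_j$ and all $1\le p<\infty$,
\begin{equation}\label{bound}
\bigg\|\frac{1-q}n\sum_{j=0}^{n-1}a_jk_{\lambda_j}\bigg\|_p\le8p\max_j|a_j|.
\end{equation}
\end{lemma}

\begin{proof}
It suffices to check \eqref{pf} for $g=z^d$, $0\le d<n$. The coefficient of $z^s$ on the left is then $\frac1n\sum_j\bar\lambda_j^{\,s-d}$. It equals $q^\nu$ if $s=d+\nu n$, $\nu=0,1,\dots$, and vanishes otherwise. These are the Taylor coefficients of the right-hand side.

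Let $F=u+iv$ be the function in \eqref{bound}. By scaling and separating the real and imaginary parts of the $a_j$, it suffices to show that $\|F\|_p\le4p$ when all $a_j\in[-1,1]$. In this case $F(0)$ is real. Since $\re k_\lambda>0$, formula \eqref{pf} with $g=1$ gives
$$
|u|\le\frac{1-q}n\sum_{j=0}^{n-1}\re k_{\lambda_j}=\re\frac{1-q}{1-qz^n}\le1\qquad\text{on }\T.
$$
Hence $\cos u>1/2$ and $\re\cos F=\cos u\cosh v\ge e^{|v|}/4$. By the mean value property,
$$
\int_\T e^{|v|}\,dm\le4\re\int_\T\cos F\,dm=4\cos F(0)\le4.
$$
As $|F|\le1+|v|\le pe^{|v|/p}$, we get $\|F\|_p\le4p$.
\end{proof}

Under the hypothesis of Theorem \ref{main} we have $n_k\to\infty$ and $r_k^{n_k}\le e^{-n_k(1-r_k)}\le e^{-M}$. Fix a number $\gamma$ with $e^{-M}<\gamma<1$. The next lemma is one step of the construction.

\begin{lemma}\label{step}
Let $h\in A(\D)$. For every sufficiently large $k$ there is a sum $S=\sum_{j=0}^{n_k-1}c_jk_{\lambda_{k,j}}$ such that
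$$
\|h-S\|_\infty\le\gamma\|h\|_\infty\qquad\text{and}\qquad\|S'\|_p\le16p\,\|h\|_\infty
$$
for every subsum $S'$ of $S$ and all $1\le p<\infty$.
\end{lemma}

\begin{proof}
We may assume that $h\ne0$. Approximating $(1-\varepsilon)h$ with a small $\varepsilon>0$, choose a polynomial $g$ such that
$$
\|g\|_\infty<\|h\|_\infty,\qquad\|h-g\|_\infty\le(\gamma-e^{-M})\|h\|_\infty.
$$
Let $k$ be so large that $n=n_k>\deg g$ and $|g|\le\|h\|_\infty$ on the circle $|z|=1/r_k$. Put
$$
q=r_k^n,\qquad c_j=\frac{1-q^2}n\,g(1/\bar\lambda_{k,j}).
$$
By \eqref{pf},
\begin{equation}\label{error}
g-S=g\cdot\Big(1-\frac{1-q^2}{1-qz^n}\Big)=qg\cdot\frac{q-z^n}{1-qz^n}.
\end{equation}
The last fraction has modulus $1$ on $\T$. Thus $\|g-S\|_\infty\le e^{-M}\|h\|_\infty$, which gives the first estimate. The second is \eqref{bound} with each $a_j$ equal to $(1+q)g(1/\bar\lambda_{k,j})$ or to $0$.
\end{proof}

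\begin{proof}[Proof of Theorem \ref{main}]
Let $f\in H^p$, and take polynomials $P_\nu\to f$ in $H^p$. Divide each segment $[P_\nu,P_{\nu+1}]$ into finitely many equal parts of length at most $1/\nu$ in the uniform norm, and list the division points in order. We obtain polynomials $f_1,f_2,\dots$ with
\begin{equation}\label{slow}
\|f_{l+1}-f_l\|_\infty\to0.
\end{equation}
By convexity of the norm, we still have $f_l\to f$ in $H^p$.

We now choose layers $k_1<k_2<\dots$ and sums $S_1,S_2,\dots$ over these layers. At step $l$, we obtain $k_l$ and $S_l$ by applying Lemma \ref{step} to
$$
h_l=f_l-(S_1+\dots+S_{l-1})\in A(\D).
$$
Since $h_{l+1}=(h_l-S_l)+(f_{l+1}-f_l)$, we have
$$
\|h_{l+1}\|_\infty\le\gamma\|h_l\|_\infty+\|f_{l+1}-f_l\|_\infty.
$$
By \eqref{slow}, the numbers $\|h_l\|_\infty$ are bounded and their upper limit $L$ satisfies $L\le\gamma L$. Hence $\|h_l\|_\infty\to0$.

Write out $S_1+S_2+\dots$ as a series over $\Lambda$, with zero coefficients on the unused layers. A partial sum $\sigma$ which ends in a layer $k$ with $k_l\le k<k_{l+1}$ has the form
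$$
\sigma=S_1+\dots+S_{l-1}+S_l'=f_l-h_l+S_l',
$$
where $S_l'$ is a subsum of $S_l$. Therefore
\begin{equation}\label{follow}
\|\sigma-f_l\|_p\le(1+16p)\|h_l\|_\infty\to0,\qquad l\to\infty.
\end{equation}
Since $f_l\to f$ in $H^p$, the series converges to $f$.
\end{proof}

The following two remarks are not needed for the theorems.

\begin{remark}
For $f=\sum_sa_sz^s\in H^1$ one can also use the Fej\'er means $f_l=\sum_{s<l}(1-s/l)a_sz^s$. They satisfy \eqref{slow}, because $\|f_{l+1}-f_l\|_\infty\le\frac1{l+1}\sum_{s\le l}|a_s|$ and $a_s\to0$. The construction is then independent of $p$, so one series converges to $f$ in every $H^p$, $1\le p<\infty$, which contains $f$.
\end{remark}

\begin{remark}\label{unc}
For $1<p<\infty$, the duality methods of \cite{bb,bat,haak} also apply to irregular sets, which we do not treat, and they give unconditional convergence. The latter follows from our argument too if one admits the M.~Riesz theorem.

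Indeed, in Lemma \ref{layer} the positive functions $\frac{1-q}n\re k_{\lambda_j}$ have sum at most $1$, and each has integral at most $1/n$. For real $a_j$, Jensen's inequality gives $\|u\|_p^p\le\frac1n\sum_j|a_j|^p$, and the Riesz theorem gives $\|F\|_p\le C_p\|u\|_p$. Moreover, $\frac1{n_k}\sum_j|g(1/\bar\lambda_{k,j})|^p\to\|g\|_p^p$ for every polynomial $g$. Together with \eqref{error}, this proves Lemma \ref{step} for $h\in H^p$, with $\|\cdot\|_p$ in place of $\|\cdot\|_\infty$ and another constant in place of $16p$. We may now take $f_l=f$ for all $l$. Then all subsums of $S_l$ have norm $O(\gamma^l)$, so the series converges unconditionally.
\end{remark}

\section{Proof of Theorem \ref{weighted}}

Define a diagonal operator by $Tz^s=t^sz^s/\beta_s$. By \eqref{beta} we have $\sup_st^{2s}/\beta_s<\infty$, so $T$ is bounded from $H^2$ to $\hb$. It maps the set of polynomials onto itself, and $Tk_\lambda=K^\beta_{t\lambda}$.

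Given $f\in\hb$, choose polynomials $P_\nu$ with $TP_\nu\to f$ in $\hb$. Subdividing the segments $[P_\nu,P_{\nu+1}]$ as before, we get polynomials $f_l$ which satisfy \eqref{slow} and $Tf_l\to f$. The derivation of \eqref{follow} used no property of the polynomials $f_l$ other than \eqref{slow}. Hence there is a series $\sum_{\lambda\in\Lambda}c_\lambda k_\lambda$ whose partial sums $\sigma$ satisfy \eqref{follow} with $p=2$. The partial sums of $\sum_{\lambda\in\Lambda}c_\lambda K^\beta_{t\lambda}$ are the functions $T\sigma$, and
$$
\|T\sigma-f\|_\beta\le\|T\|\,\|\sigma-f_l\|_2+\|Tf_l-f\|_\beta\to0.
$$
This proves the theorem. \qed

\section{Open questions}

For $f\in A(\D)$, repeated use of Lemma \ref{step} gives a series whose sums over complete layers converge uniformly to $f$. The bound \eqref{bound} grows with $p$ and does not control the other partial sums in the uniform norm. Thus our argument does not decide the disk algebra part of \cite[Question 3]{bb}.

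\medskip\noindent
{\bf Question 1.} {\it Which of the sequences in Theorem \ref{main} give representing systems in $A(\D)$?}
\medskip

Our expansions in $H^1$ rely on the order of the layers, and Remark \ref{unc} does not apply to them.

\medskip\noindent
{\bf Question 2.} {\it For which of these sequences, if any, does every $f\in H^1$ have an unconditionally convergent expansion in $\mathcal K(\Lambda)$?}

\end{document}
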